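\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Vol{{\rm Vol}}
\def\tr{{\rm tr}\,}
\def\Ric{{\rm Ric}}
\def\dv{{\rm div}}

\begin{document}

\begin{center}
{\LARGE\bf Smooth deformations of the near horizon}\\[8pt]
{\LARGE\bf Myers--Perry geometries in $d>5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The $d=5$ near horizon Myers--Perry metric admits a NUT--like deformation which preserves its $SO(2,1)$ symmetry. We study the corresponding problem in $d>5$, requiring the horizon to be a smooth sphere with all the rotational symmetries of the Myers--Perry black hole. We prove that infinitely many families of new Einstein metrics branch off the near horizon Myers--Perry--(A)dS family. This holds in every $d\geq 6$ if the cosmological constant is nonzero, and in every odd $d\geq 7$ if it vanishes. For $d=2n+1\geq7$ we also construct Ricci--flat branches through the geometry with equal rotation parameters. To first order their warp factor is a polynomial of degree $n$, which generalizes the quadratic one of five dimensions. For generic rotation parameters, by contrast, the Ricci--flat geometry in these dimensions is rigid to first order.
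\end{abstract}

\vspace{0.5cm}
\noindent{\bf 1. Introduction}\\

\noindent
The throat of an extreme rotating black hole is an Einstein space whose isometry group contains $SO(2,1)$ \cite{BH,KLR}. For a compact horizon the extra symmetry follows from the field equations alone \cite{DL}. The possible extreme horizons can therefore be studied by solving the Einstein equations for conformally invariant metrics, with no black hole given in advance (see \cite{rev} for a review).

Galajinsky and Orekhov \cite{GO} followed this route in $d=4$ and $d=5$. Their main result is a Ricci--flat deformation of the $d=5$ near horizon Myers--Perry metric, in which the warp factor $L_1+L_2\sin\theta$ acquires a term $L_3\sin^2\theta$. They proposed to view $L_3$ as a NUT charge, and they posed the extension to $d>5$ and to a nonzero cosmological constant $\Lambda$ as an open problem. Quadratic warp factors also occur in the earlier classification of $d=5$ vacuum horizons with two rotational symmetries \cite{KL1}.

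Much less is known for $d>5$. The classification in \cite{HI} needs $d-3$ commuting rotations, while a spherical horizon admits only $n=[(d-1)/2]$. The Kerr--NUT--(A)dS metrics \cite{CLP} supply local solutions, but their NUT parameters in general spoil regularity on the axes. Kunduri and Lucietti found infinite families of smooth horizons on sphere and lens space bundles \cite{KL2,KL4}. Within the ansatz of \cite{KL4}, the only spherical ones are those of Myers and Perry. They also associated a horizon with every Sasaki--Einstein metric \cite{KL3}, but the non--round Sasaki--Einstein spheres do not have $U(1)^n$ symmetry. To our knowledge, the near horizon Myers--Perry--(A)dS geometries \cite{FKLR,LMP}, abbreviated below as MP, are the only rotating spherical horizons with $U(1)^n$ symmetry known in $d>5$.

The purpose of this paper is to show that there are many others. As usual, we compare near horizon geometries through their data on a section of the horizon. By a {\it new branch} we mean a real analytic arc of smooth $SO(2,1)\times U(1)^n$--invariant Einstein metrics with horizon $S^{d-2}$, which starts at an MP geometry and contains no other MP geometry. We prove three statements.

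\begin{itemize}
\item[(I)] For every $d\geq6$ and every $\Lambda\neq0$, new branches start at infinitely many inequivalent MP geometries.
\item[(II)] For $d=2n+1\geq7$ the same is true when $\Lambda=0$, and the branches can be chosen invariant under $U(1)\times U(n-1)$. Moreover, for each splitting $n=p+q$ into unequal positive integers, a Ricci--flat $U(p)\times U(q)$--invariant new branch starts at the MP geometry with equal rotation parameters. Its warp factor is given to first order by Eq. (\ref{warp}).
\item[(III)] For $d=2n+1\geq7$, $\Lambda=0$ and generic rotation parameters in the domain (\ref{W0}), every smooth $U(1)^n$--invariant first order Ricci--flat deformation of the MP data is tangent to the MP family, up to a diffeomorphism.
\end{itemize}

The new metrics are obtained from convergent expansions rather than in closed form. The Ricci--flat case in even $d$ is not settled here. The idea behind (I) comes from the argument of Emparan and Myers \cite{EM} that rapidly rotating nonextreme black holes should develop ripples. Such black holes were later constructed numerically \cite{DSW,EFM}.

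In Sect. 2 we set up the equations. Sect. 3 gives a criterion for the existence of a new branch. Statement (I) is proved in Sect. 4, and (II) and (III) in Sect. 5. Open questions are discussed in Sect. 6. Three technical steps are carried out in the Appendix.

\vspace{0.5cm}
\noindent{\bf 2. Near horizon Myers--Perry--(A)dS geometry}\\

\noindent
Let $d=2n+1+\epsilon\geq 6$ with $\epsilon=0,1$, and let $T=U(1)^n$ act on $H=S^{d-2}$ in the standard way. We consider the equations $R_{\mu\nu}=\Lambda g_{\mu\nu}$ for
\be\label{metric}
ds^2=\Gamma\,(A r^2dt^2+2\,dt\,dr)+\gamma_{ab}(dx^a+K^a r\,dt)(dx^b+K^b r\,dt).
\ee
Here $u=(\gamma,\Gamma)$ consists of a $T$--invariant metric and a positive $T$--invariant function on $H$. The vector $K$ belongs to the Lie algebra of $T$, and $A$ is a constant. For $A<0$ the first bracket is the metric of $AdS_2$. There are two trivial rescalings,
\be\label{resc}
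(\Gamma,K,A)\to c\,(\Gamma,K,A),\qquad (\gamma,\Gamma,\Lambda)\to(c'\gamma,c'\Gamma,\Lambda/c').
\ee

A symmetric tensor which shares the symmetries of (\ref{metric}) consists of a tensor on $H$ and a multiple of the two--dimensional metric. It is thus the same thing as a variation of $u$. Hence the Einstein equations are the Euler--Lagrange equations of the reduced action (cf. \cite{attr})
\be\label{action}
{\cal S}=\int_H\Big(\Gamma\big(R_\gamma-(d-2)\Lambda\big)+\frac{|\nabla\Gamma|^2+|K|^2}{2\Gamma}+2A\Big)\,d{\rm vol}_\gamma .
\ee
One of them reads
\be\label{lap}
\Delta\Gamma=2A+|K|^2/\Gamma-2\Lambda\Gamma .
\ee
We shall fix $K$, $\Lambda$ and the horizon area $\Vol$, and treat $A$ as a Lagrange multiplier.

The MP data are the near horizon limit \cite{LMP} of the Einstein metrics of \cite{GLPP,HHOY}. Set the horizon radius to one and trade the rotation parameters $a_i>0$ for $w_i=1/(1+a_i^2)$. Extremality gives $\Lambda=(d-1)\lambda$, where
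\[
\lambda=1-\frac1\sigma,\qquad \sigma=\sum_{i=1}^n w_i+\frac\epsilon2 .
\]
The index $I$ runs over $1,\dots,n$ and, for even $d$, also over $0$, with $a_0=0$, $w_0=1$, $d\phi_0=0$. With $\Xi_I=1+\lambda a_I^2$ and $\sum\mu_I^2=1$, the data $u(w)$ are
\begin{align}
\gamma&=\sum_I\frac{d\mu_I^2+\mu_I^2d\phi_I^2}{w_I\Xi_I}
+\frac1{\sigma\Gamma}\Big(\sum_i\frac{a_i\mu_i^2d\phi_i}{\Xi_i}\Big)^2
+\frac{\lambda\sigma}{\sum_I\mu_I^2/\Xi_I}\Big(\sum_I\frac{\mu_Id\mu_I}{w_I\Xi_I}\Big)^2,\nonumber\\
\Gamma&=\sum_Iw_I\mu_I^2,\qquad K=\sum_i2a_iw_i^2\,\Xi_i\,\partial_{\phi_i},\label{MP}\\
A&=-\frac2\sigma\Big(1-\frac\epsilon2-(\sigma-1)^2-\sum_iw_i^2\Big).\nonumber
\end{align}
They are smooth on $H$ and depend analytically on $w$ in the convex domain ${\cal W}=\{0<w_i<1,\ w_i+\sigma>1\}$. We shall work near its Ricci--flat subset
\be\label{W0}
{\cal W}_0=\{\sigma=1,\ 0<w_i<3/4\}.
\ee
Since $d\geq6$, this convex set contains points with arbitrarily small $w_1$. In $d=5$ it does not.

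Near ${\cal W}_0$ the quantities $(K,\Lambda,\Vol)$ are local coordinates on the MP family with parameters $(w,c,c')$. Indeed, at a point of ${\cal W}_0$ the condition $\delta\Lambda=0$ gives $\sum\delta w_i=0$, and then $\delta K=0$ gives
\[
\frac{3-4w_i}{2w_i(1-w_i)}\,\delta w_i=-\frac{\delta c}{c}.
\]
All $\delta w_i$ have the same sign, so they vanish together with $\delta c$. Finally, $\delta\Vol=0$ gives $\delta c'=0$.

\vspace{0.5cm}
\noindent{\bf 3. Branching of $SO(2,1)$--invariant metrics}\\

\noindent
A {\it zero mode} at $w$ is a $T$--invariant solution of the linearized equations with $\delta K=\delta\Lambda=\delta\Vol=0$ and $\delta A$ arbitrary, taken modulo Lie derivatives. We call $w$ {\it nondegenerate} if it has no nontrivial zero mode.

Let $Q_w$ be the quadratic part of (\ref{action}) at $u(w)$. On the conformal variation $u\to(1+v)^{4/(d-2)}u$ it equals
\be\label{conf}
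\int_H\Gamma\Big(c_d|\nabla v|^2-\frac{4d\Lambda}{d-2}v^2\Big),\qquad c_d=\frac{4(d-1)}{d-2}.
\ee
For small $|\Lambda|$ this is positive definite on the variations with $\delta\Vol=0$, that is, with $\int v=0$. We fix a neighbourhood ${\cal U}$ of ${\cal W}_0$ in ${\cal W}$ on which this positivity holds, $A$ is negative, and $(K,\Lambda,\Vol)$ are local coordinates.

The spacetime metric induces the positive definite norm $\int\Gamma(|\delta\gamma|^2+2(\delta\Gamma/\Gamma)^2)$ on variations of $u$. The trace--free part of the Lie derivative ${\cal L}_Xu$ is an operator with injective symbol on $T$--invariant vector fields $X$ on $H$. As in \cite{York}, every variation therefore splits as
\be\label{york}
\delta u=h+fu+{\cal L}_Xu,
\ee
where $h$ is transverse and traceless (TT) in the $d$--dimensional sense.

For $w\in{\cal U}$ the splitting is unique up to adding a generator of $T$ to $X$. To see this, suppose ${\cal L}_Xu=fu$. This variation has $\delta\Vol=0$ and $Q_w=0$, so $f=0$ by (\ref{conf}). Then $X$ is a Killing field commuting with $T$, and no larger torus acts effectively on $H$. Taking $X$ orthogonal to the generators of $T$, we see that (\ref{york}) is an isomorphism of Sobolev or H\"older spaces. It remains one if $u$ is perturbed while the space of $h$ is kept fixed.

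The form $Q_w$ has infinitely many directions of each sign. We remove the conformal ones by setting
\[
q_w(\delta u)=\min_f\,\{Q_w(\delta u+fu):\ \delta u+fu\ \mbox{preserves}\ \Vol\}.
\]
This form depends only on $h$. Up to a term of rank one it equals $-\frac14\langle h,(\Delta_L-2\Lambda)h\rangle$, where $\Delta_L$ is the Lichnerowicz operator. On invariant tensors $\Delta_L$ is a self--adjoint operator on $H$ with principal part $-\Delta$. So $q_w$ has a finite--dimensional kernel $E_w$, which is the space of zero modes. It also has a finite {\it index} $i(w)$, defined as the largest dimension of a subspace on which it is positive definite.

Now fix $\bar w\in{\cal U}$. For $w$ close to $\bar w$ we look for solutions with the same $K$, $\Lambda$ and $\Vol$ as $u(w)$, in the form
\be\label{slice}
u=e^f\big(u(w)+h\big).
\ee
Here $h$ is TT with respect to $u(\bar w)$, both $h$ and $f$ are small in $C^{2,1/2}$, and the constant part of $f$ is fixed by the area. At a critical point with respect to $(h,f)$, the first variation of ${\cal S}$, for a suitable $A$, vanishes in the $h$ and $f$ directions. It vanishes on Lie derivatives by covariance. By the perturbed version of (\ref{york}) it vanishes altogether, so $u$ solves the Einstein equations. These equations and the TT condition form a system with injective symbol for $(h,f)$, so $u$ is smooth.

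The equations for $(h,f)$ are analytic. Their linearization at $\bar w$ is a symmetric Fredholm operator with kernel $E_{\bar w}$. The implicit function theorem eliminates all variables except the component $e\in E_{\bar w}$, and leaves an analytic function $F(e,w)$ whose critical points in $e$ are the solutions. The MP solution is $e=0$. The function $F$ has three properties.

\begin{itemize}
\item[(a)] A point $w$ near $\bar w$ is degenerate exactly when the analytic function $\det\partial_e^2F(0,w)$ vanishes.
\item[(b)] The difference $i(w)-i(\bar w)$ is the number of positive eigenvalues of $\partial_e^2F(0,w)$.
\item[(c)] The solutions with small $e\neq0$ are not equivalent to any MP data under diffeomorphisms and the rescalings (\ref{resc}).
\end{itemize}

Properties (a) and (b) hold because $\frac12\partial_e^2F(0,w)$ is the Schur complement in $q_w$ of the block transverse to $E_{\bar w}$. That block stays invertible near $\bar w$ and keeps its index $i(\bar w)$. Property (c) is proved in part A of the Appendix.

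We use the following standard result \cite{Ki,PW}. Let a $C^2$ path of functions on $\mathbb R^k$ have a critical point at the origin, which is nondegenerate at the two ends of the path and has different Morse indices there. Then nonzero critical points accumulate at the origin for some intermediate value of the parameter.

Consider a straight segment in ${\cal U}$ whose ends are nondegenerate and have different indices. By (a) it contains finitely many degenerate points, and the index jumps at one of them, $\bar w$. By (b) and the result just quoted, $(0,\bar w)$ lies in the closure of the semianalytic set $\{\partial_eF=0,\ e\neq0\}$, with $w$ restricted to the segment. The curve selection lemma \cite{Lo} gives an analytic arc in this set which starts at $(0,\bar w)$. Together with (c), this proves the criterion:

\medskip
\noindent{\it If the ends of a segment in ${\cal U}$ are nondegenerate and have different indices, a new branch starts at some point of the segment. Its values of $K$ and $\Lambda$ are among those on the segment.}
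\medskip

The argument is unchanged if $T$ is replaced by a larger subgroup of $U(n)$ which preserves the MP data along the segment.

\vspace{0.5cm}
\noindent{\bf 4. $d\geq6$ near horizon geometries with a cosmological constant}\\

\noindent
To apply the criterion we need a change of the index and a supply of nondegenerate points. We first show that
\be\label{infty}
i(w)\to\infty\qquad\mbox{as}\quad w_1\to0,\quad w\in{\cal W}_0 .
\ee

Let $w\in{\cal W}_0$ and replace $\Gamma$ by $(1+z)^2\Gamma$, where $z$ is a $T$--invariant function. With $\varphi=\sqrt\Gamma$, the scalar curvature of (\ref{metric}) is
\[
R=R_\gamma-4\Delta\ln\varphi-6|\nabla\ln\varphi|^2+\frac{2A}{\varphi^2}+\frac{|K|^2}{2\varphi^4}.
\]
Using (\ref{lap}) one finds $\Gamma\,\delta R=-\dv(4\Gamma\nabla z+2z\nabla\Gamma)$. The variation of (\ref{action}) with respect to $\varphi$ gives $R_\gamma\varphi^2-2\varphi\Delta\varphi=|K|^2/(2\varphi^2)$, which simplifies the terms quadratic in $z$. Including a conformal variation $v$, we obtain
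\[
Q_w=\int_H\Big(c_d\Gamma|\nabla v|^2+4\nabla v\cdot(2\Gamma\nabla z+z\nabla\Gamma)+2\Gamma|\nabla z|^2+\frac{2|K|^2}{\Gamma}z^2\Big).
\]
Since $c_d>4$, the first two terms are at least $-|2\Gamma\nabla z+z\nabla\Gamma|^2/\Gamma$. Eliminating $|K|^2$ by (\ref{lap}) and integrating by parts gives
\be\label{bound}
q_w\geq\int_H\Big(\big(-4A-|\nabla\Gamma|^2/\Gamma\big)z^2-8z\,\nabla z\cdot\nabla\Gamma-2\Gamma|\nabla z|^2\Big).
\ee

The coefficients can be bounded uniformly on ${\cal W}_0$. First, $-A=2\sum w_i(1-w_i)>\frac12$. Next, for a function of the $\mu_I$ the metric (\ref{MP}) gives
\be\label{grad}
\Gamma|\nabla f|^2=\sum_{I<L}w_Iw_L(\mu_I\partial_Lf-\mu_L\partial_If)^2 .
\ee
For $f=\Gamma$ this shows that $|\nabla\Gamma|^2/\Gamma$ is four times the variance of the numbers $w_I\in(0,1]$ with the weights $w_I\mu_I^2/\Gamma$. Hence $|\nabla\Gamma|^2/\Gamma\leq1$, and so $8|z\nabla z\cdot\nabla\Gamma|\leq\frac12z^2+32\Gamma|\nabla z|^2$.

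For $z=z(\mu_1)$, Eq. (\ref{grad}) gives $\Gamma|\nabla z|^2\leq w_1z'^2$. Finally, $d{\rm vol}_\gamma$ is a constant multiple of the round measure. Indeed, relative to the round metric the determinants of the $\mu$ block and the $\phi$ block are proportional to $\Gamma$ and $1/\Gamma$. Thus
\[
q_w\geq C_w\int_{S^{d-2}}\Big(\frac12z^2-34\,w_1z'^2\Big)\,d{\rm vol}_{\rm round},\qquad C_w>0.
\]
On any fixed finite--dimensional space of polynomials in $\mu_1^2$ this is positive definite once $w_1$ is small. This proves (\ref{infty}).

We next show that nondegenerate points are dense in ${\cal U}$. Consider $\Delta_L-2\Lambda$ acting on all invariant symmetric tensors. It is an analytic family of elliptic operators of index zero over the connected set ${\cal W}$. It extends continuously to the corner $w_i=1$, where (\ref{MP}) is $dS_2\times S^{d-2}$ with a unit sphere and $\Lambda=d-3$.

At that corner $\Delta_L\geq2(d-2)>2\Lambda$ on trace--free tensors on the sphere. On the two remaining components it is the scalar Laplacian, with eigenvalues $0,\,d-2,\,2(d-1),\dots$, none of which is $2(d-3)$. The operator is therefore invertible near the corner. By the analytic Fredholm theorem it is invertible on a dense open subset of ${\cal W}$.

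Let $w\in{\cal U}$ be such a point, with $\Lambda\neq0$. A linearized solution with $\delta K=\delta\Lambda=\delta A=0$ has $h=0$ in (\ref{york}). The remaining equation gives $\nabla_\mu\nabla_\nu f=-\Lambda fg_{\mu\nu}/(d-1)$, so the solution is a Lie derivative and has $\delta\Vol=0$. In view of Sect. 2, the map from tangent vectors of the $(n+2)$--parameter MP family to $(\delta K,\delta\Lambda,\delta A)$ is then injective, and hence onto. Every zero mode thus differs from an MP tangent vector by a Lie derivative. That vector has $\delta K=\delta\Lambda=\delta\Vol=0$ and vanishes. So $w$ is nondegenerate.

Now let $\delta>0$. By (\ref{infty}) there are points $w',w''\in{\cal W}_0$, both with first coordinate less than $\delta$, such that $i(w'')>i(w')+\dim E_{w'}$. Move them slightly to nondegenerate points at which $\sigma-1$ has a prescribed sign. By (b) their indices still differ. The segment joining them lies in ${\cal U}$, and $\Lambda$ has the prescribed sign along it. The criterion gives a new branch starting at a point with $w_1<\delta$.

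The rescaling (\ref{resc}) brings $\Lambda$ to any given value of that sign. The invariant $\min\Gamma/\max\Gamma$ of the starting point is positive and tends to zero with $\delta$. Infinitely many of these points are therefore inequivalent, which proves (I).

\vspace{0.5cm}
\noindent{\bf 5. Ricci--flat deformations of $d=2n+1$ near horizon Myers--Perry geometry}\\

\noindent
For $\Lambda=0$ we need nondegenerate points on ${\cal W}_0$ itself. These are not automatic, since a deformation like the $L_3$ term of \cite{GO} could exist for all rotation parameters. We find them near the point $w_i=1/n$.

Let $d=2n+1\geq7$ and put
\[
N=n-1,\qquad \nu=2n,\qquad \ell=2N+1 .
\]
At $w_i=1/n$ the vector $K$ generates the Hopf fibration $H\to\mathbb{CP}^N$. We normalize it as $K=(n\sqrt N)^{-1}\sum\partial_{\phi_i}$ and write general invariant data in the form
\[
\gamma=g+ne^{2x}\eta^2,\qquad \Gamma=\frac{e^{2z}}{\nu N},\qquad d\eta=2\Omega .
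\]
Here $\eta$ is a connection form, while $g$, $x$, $z$ and $\Omega$ live on $\mathbb{CP}^N$. The Einstein equations become
\begin{align}
&\Ric_{ij}-2e^{-z}\nabla_i\nabla_je^z-e^{-x}\nabla_i\nabla_je^x=\nu e^{2x}\Omega_{ik}\Omega_j{}^k,\label{r1}\\
&\nabla^i(e^{2z+3x}\Omega_{ij})=0,\label{r2}\\
&\Delta x+\nabla x\cdot\nabla(x+2z)=ne^{2x}\Omega_{ij}\Omega^{ij}-\nu Ne^{2x-4z},\label{r3}\\
&\Delta z+\nabla z\cdot\nabla(x+2z)=\nu N(Ae^{-2z}+e^{2x-4z}).\label{r4}
\end{align}
The MP solution has $x=z=0$ and $A=-1$. Its base is the Fubini--Study metric $g_0$ with $\Ric=\nu g_0$, and $\Omega$ is the K\"ahler form.

We mark the Hermitian and anti--Hermitian parts of a tensor by $\pm$, and identify Hermitian symmetric tensors with $(1,1)$--forms. The deformations we need are of the form
\be\label{ans}
g=e^{2\alpha}\hat g,\qquad \hat g=g_0+2(\nabla\nabla\beta)^+,\qquad \Omega=\hat g+\Psi,\qquad \Psi=(\nabla\nabla\psi)^+ .
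\ee
In part B of the Appendix we show that the zero modes are exactly
\be\label{mode}
\alpha=\frac Y2,\quad x=nY,\quad z=-NY,\quad \beta=\frac{Y}{2\nu N},\quad \psi=\frac Y\nu,\qquad \Delta Y=-2\nu\ell\,Y .
\ee
The spectrum of $-\Delta$ on $\mathbb{CP}^N$ is $4\kappa(\kappa+N)$, so $Y$ is a $T$--invariant harmonic of level $\kappa=n$. One of the $AdS_2$ masses computed by Durkee and Reall \cite{DR} vanishes at this level. As they point out, their variables do not detect deformations into other near horizon geometries.

We now separate the rotation parameters by setting $K\to K+\theta\xi$, where $\xi=\sum\xi_i\partial_{\phi_i}$ and $\sum\xi_i=0$. Let $m=\sum\xi_i\mu_i^2$. The computation in part C of the Appendix shows that the part of $F$ quadratic in $Y$ is, up to a positive constant,
\be\label{cross}
-\theta\,\frac{3(2N+1)(3N+1)(3N+2)}{2(3N-1)}\int_{\mathbb{CP}^N}mY^2+O(\theta^2).
\ee
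To evaluate the integral we use the diagonal coefficient in the recurrence relation for Jacobi polynomials. The mean of $y\in[0,1]$ with the weight $(1-y)^ay^bP_k^{(a,b)}(2y-1)^2$ is
\be\label{jac}
\frac12+\frac{b^2-a^2}{2(2k+a+b)(2k+a+b+2)} .
\ee

Take first $y=\mu_1^2$ and $m=y-1/n$, which is the direction of the line $w_2=\dots=w_n$ in ${\cal W}_0$. An orthogonal basis of zero modes is
\[
Y=(1-y)^jP_{n-j}^{(n-2+2j,\,0)}(2y-1)\,Y_j,\qquad j=0,\dots,n,
\]
where $Y_j$ runs over an orthogonal basis of torus--invariant harmonics of level $j$ on $\mathbb{CP}^{n-2}$. The form $\int mY^2$ is diagonal in this basis, and (\ref{jac}) gives
\[
\frac{\int mY^2}{\int Y^2}=\frac{(3n-4)^2-4-(n-2+2j)^2}{6n(3n-2)} .
\]
The only squares which differ by $4$ are $0$ and $4$, so the numerator can vanish only for $n=2$, that is, in five dimensions. For $n\geq3$ all zero modes are lifted, and the points with small $\theta\neq0$ are nondegenerate.

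By (a) the degenerate points form a proper analytic subset of ${\cal W}_0$. At any other point, subtract from a given first order deformation the MP tangent vector with the same $\delta K$ and $\delta\Vol$ and with $\delta\Lambda=0$. The difference is a Lie derivative. This proves (III).

By (a) the degenerate points are also isolated on the line $w_2=\dots=w_n$. This line stays in ${\cal W}_0$ as $w_1\to0$, and the test functions of Sect. 4 are invariant under $U(1)\times U(n-1)$. The index in this symmetry class is therefore unbounded along the line. The criterion yields Ricci--flat new branches starting at arbitrarily small $w_1$. This proves the first part of (II).

For the second part let $y=\mu_1^2+\dots+\mu_p^2$ and $m=y-p/n$. The only $U(p)\times U(q)$--invariant zero mode is $Y=P_n^{(q-1,\,p-1)}(2y-1)$, and
\[
\frac{\int mY^2}{\int Y^2}=\frac{2(q-p)(2n-1)}{3n(3n-2)}\neq0 .
\]
Let $s$ be the amplitude of this mode and write $\partial_sF=s\,G(s,\theta)$. Then $G(0,0)=0$, while $\partial_\theta G(0,0)\neq0$ by (\ref{cross}). As in \cite{CR}, the equation $G=0$ defines an analytic curve $\theta(s)$. By (c) it is a new branch. Its warp factor is
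\be\label{warp}
\Gamma=\frac1{2nN}\Big(1-2Ns\,P_n^{(q-1,\,p-1)}(2y-1)+C_{pq}\,s\,(y-p/n)+O(s^2)\Big),
\ee
where the term with the constant $C_{pq}$ comes from the shift $\theta(s)$ of the rotation parameters. This completes the proof of (II).

The MP warp factor is linear in $y$, whereas the correction in (\ref{warp}) has degree $n$. For $n=2$ the variable $2y-1$ is, up to sign, the $\sin\theta$ of \cite{GO}, and a correction of degree two has the form of their $L_3$ term.

\vspace{0.5cm}
\noindent{\bf 6. Discussion}\\

\noindent
We have shown that spherical topology and maximal rotational symmetry do not single out the MP horizon in $d\geq6$ with $\Lambda\neq0$, or in odd $d\geq7$ with $\Lambda=0$. The five--dimensional deformation has a counterpart in every higher odd dimension, but its role changes. It is no longer an extra parameter available for all rotation parameters. It appears through branching at special values of them, and there are infinitely many such values.

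For Ricci--flat metrics in even $d$ one step is missing. The estimate (\ref{infty}) holds there as well, so a single nondegenerate point of ${\cal W}_0$ would give infinitely many new branches. We have not proved that such a point exists.

Our construction is local in the space of solutions, and it would be interesting to follow the branches far from the MP family. For those in (II) this is a problem in ordinary differential equations. Another open question is whether the new geometries are the throats of asymptotically flat or (A)dS extreme black holes.

\vspace{0.5cm}
\noindent{\bf Appendix}\\

\noindent{\it A. The new solutions are not MP}\\

\noindent
Suppose (c) fails. Then there are solutions $u_j=e^{f_j}(u(w^{(j)})+h_j)\to u(\bar w)$ with $h_j\neq0$, each of which is the pull--back of rescaled MP data by a diffeomorphism $\chi_j$. The map $\chi_j$ carries $T$ to a maximal torus of the compact symmetry group of those data. Maximal tori are conjugate, and the only circle isotropy groups of $T$ are the $n$ basic rotations. After composing with a symmetry, and relabelling or reversing the $\phi_i$, we may assume that $\chi_j$ commutes with $T$. In particular, no rotation parameter of these MP data vanishes, since no component of $K$ does.

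Their parameters can now be read off continuously from $u_j$. For even $d$, $w_i$ is the ratio of the minimum to the maximum of $\Gamma$ on the two--sphere $\mu_0^2+\mu_i^2=1$. For odd $d$, the values of $\Gamma$ on the circles $\mu_i=1$ give $\omega_i=w_i/\sigma$. On the same circles
\[
\frac{\Lambda\Gamma^2}{|K|^2}=\frac{(d-1)\,\omega_i(\sigma-1)}{4(1-\sigma\omega_i)},
\]
which is strictly increasing in $\sigma$ and so determines it. The scales $c,c'$ follow from $\Vol$ and $\max\Gamma$. The parameters thus converge to $(\bar w,1,1)$. Since $(K,\Lambda,\Vol)$ are local coordinates, they equal $(w^{(j)},1,1)$ for large $j$. Hence $u_j=\chi_j^*u(w^{(j)})$.

The $\chi_j$ are isometries between metrics which converge in $C^{2,1/2}$. A subsequence converges in $C^2$ to an isometry of $\gamma(\bar w)$ commuting with $T$. Compose it with an element of $T$ so that it fixes a point with $\mu_1=1$ (odd $d$), or if necessary with $\mu_0\to-\mu_0$ so that it fixes a pole (even $d$). Its differential at that point is the differential of an element of $T$, so it belongs to $T$.

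These operations preserve every $u(w)$. We may therefore assume that $\chi_j=\exp X_j$, with $X_j\to0$ orthogonal to the generators of $T$. Expanding the identity $u_j=\chi_j^*u(w^{(j)})$ gives
\[
\|h_j+f_ju(\bar w)-{\cal L}_{X_j}u(\bar w)\|_{L^2}=o(1)\big(\|f_j\|_{L^2}+\|X_j\|_{H^1}\big).
\]
Since (\ref{york}) is an isomorphism, $h_j=0$ for large $j$. This is a contradiction.

\vspace{0.4cm}
\noindent{\it B. Zero modes at equal rotation parameters}\\

\noindent
We first reduce a general zero mode to the form (\ref{ans}). After subtracting a Lie derivative, $\delta g^-$ is orthogonal to all $({\cal L}_Vg_0)^-$, and so is TT on $\mathbb{CP}^N$. With $\Delta_L$ now the Lichnerowicz operator of $g_0$, the linearizations of (\ref{r1}) and (\ref{r2}) are
\begin{align*}
&\tfrac12\Delta_L\delta g-\tfrac12{\cal L}_Vg_0=\nu\,(2xg_0-\delta g^++\delta g^-+2\delta\Omega^+),\\
&d^*\big(\delta\Omega-2\delta g^++(2z+3x+\tfrac12\tr\delta g)\,\Omega\big)=0,
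\end{align*}
where $V=-\dv\,\delta g+d(\frac12\tr\delta g+2z+x)$. The anti--Hermitian TT part of the first equation says that $\delta g^-$ is an infinitesimal Einstein deformation of $\mathbb{CP}^N$. There are none \cite{Ko}. Hence $\delta g^-=0$ and $({\cal L}_Vg_0)^-=0$.

Write $\delta\Omega=d\zeta'$ and $\delta g^+=2\alpha g_0+(d\zeta)^++\rho$, where $\rho$ is primitive and coclosed. On Hermitian tensors $\Delta_L$ is the Hodge Laplacian. The first equation gives $(\Delta_L+2\nu)\rho=0$, so $\rho=0$.

Let $J$ be the complex structure, and let $\zeta_0,\zeta_0',V_0$ be the parts of $\zeta,\zeta',V$ orthogonal to all $df$ and $Jdf$. The K\"ahler identities give $d^*(d\zeta_0)^+=\frac12d^*d\zeta_0$. The second equation then yields $\zeta_0'=\zeta_0$, and $V_0=\pm\frac12Jd^*d\zeta_0$.

The operator $V\mapsto\dv({\cal L}_Vg_0)^-$ preserves the forms $df$ and $Jdf$ and commutes with the Laplacian. Therefore $({\cal L}_Vg_0)^-=0$ implies $({\cal L}_{J\zeta_0}g_0)^-=0$. It follows that $((d\zeta_0)^+,d\zeta_0)$ is the Lie derivative of $(g_0,\Omega)$ along $\pm J\zeta_0$, and can be discarded. What remains has the form (\ref{ans}).

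Put $\Phi=2(N-1)\alpha+2z+x$. For the ansatz (\ref{ans}), with all operations referring to the K\"ahler metric $\hat g$, Eqs. (\ref{r1})--(\ref{r4}) read
\begin{align}
&\Ric-\nabla\nabla\Phi+2\,d\alpha\,d\Phi-2(N-1)d\alpha^2-2dz^2-dx^2\nonumber\\
&\qquad\qquad=(\Delta\alpha+\nabla\Phi\cdot\nabla\alpha)\,\hat g+\nu e^{2x-2\alpha}(1+\Psi)^2,\label{e1}\\
&\dv\big(e^{\Phi+2x-2\alpha}(1+\Psi)\big)=0,\label{e2}\\
&\Delta x+\nabla\Phi\cdot\nabla x=ne^{2x-2\alpha}\tr(1+\Psi)^2-\nu Ne^{2x-4z+2\alpha},\label{e3}\\
&\Delta z+\nabla\Phi\cdot\nabla z=\nu N(Ae^{2\alpha-2z}+e^{2x-4z+2\alpha}).\label{e4}
\end{align}
Linearize them on the eigenspace $-\Delta=2\nu l$, where $l=\kappa(\kappa+N)/n$. Eqs. (\ref{e1}), (\ref{e3}) and (\ref{e4}) give
\begin{gather*}
2\nu\big(\nabla\nabla((l-1)\beta-\psi)\big)^+-\nabla\nabla\Phi=2\nu\big(x-(l+1)\alpha\big)g_0,\\
lx+2N(z-\alpha)=\nu l\psi,\qquad (l-N)z+Nx=-\tfrac N2\,\delta A,
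\end{gather*}
where $\delta A$ is present only for $\kappa=0$.

For $\kappa=0$ one finds $x=z=\alpha$ and $\delta A=0$. This is a rescaling, which is excluded by $\delta\Vol=0$.

For $\kappa\geq1$ the Hermitian part of the left hand side of the first equation is a closed two--form. Since $N\geq2$, this forces $x=(l+1)\alpha$.

For $\kappa=1$ the Hessians are Hermitian, and $\beta$ is a Lie derivative. We get $\Phi=-2\nu\psi$, and then
\[
Nx+(1-N)z=0,\qquad (2-N)x+(4N+2)z=0 .
\]
The determinant is $(3N-1)(N+2)\neq0$, so there is no zero mode.

For $\kappa\geq2$ the anti--Hermitian part gives $\Phi=0$, and then $\psi=(l-1)\beta$. Thus $2z=-(l+2N-1)\alpha$, and the last equation becomes
\[
(l-2N-1)(l+N)\,\alpha=0 .
\]
If $\alpha=0$, all five functions vanish. Otherwise $l=\ell$ and we obtain (\ref{mode}). It also satisfies the linearization of (\ref{e2}), because $\dv(\nabla\nabla Y)^+=\frac12d\Delta Y$.

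\vspace{0.4cm}
\noindent{\it C. Splitting of the zero modes}\\

\noindent
Under $K\to K+\theta\xi$ the action changes to ${\cal S}+\theta{\cal J}+O(\theta^2)$, where ${\cal J}=\int_H\gamma(K,\xi)/\Gamma$. We work in a chart on the space of data of fixed area. The MP solution changes by $\theta u'$, and ${\cal S}''(u',\cdot)=-{\cal J}'$. For a zero mode $e$, the coefficient of $\theta$ in the quadratic part of $F$ is
\be\label{coef}
\tfrac12{\cal S}'''(u',e,e)+\tfrac12{\cal J}''(e,e).
\ee
Suppose that a curve $u(s)=u+se+s^2e_2$ satisfies ${\cal S}'_{u(s)}(u')=O(s^3)$. Then $\frac12{\cal S}'''(u',e,e)={\cal J}'(e_2)$, so (\ref{coef}) is the coefficient of $s^2$ in ${\cal J}(u(s))$.

Differentiating (\ref{MP}) shows that $u'$ is a combination of the five variations $\delta x=m$, $\delta z=m$, $\delta g=mg_0$, $\delta g=\nabla\nabla m$ and $\delta\eta=Jdm$. It is enough to solve the field equations at order $s^2$ after pairing with these. The fifth condition follows from the fourth by the Bianchi identity, since the Lie derivative along $\nabla m$ is a combination of the last two variations.

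We take the ansatz (\ref{ans}), with first order part $s$ times (\ref{mode}), and add undetermined multiples of $s^2m$ to $\alpha,x,z,\psi$. The rescaling of order $s^2$ which restores the area drops out of all the formulae below. Terms of order $s^3$ are omitted from now on.

It is convenient to let $m$ denote the moment map of $\xi$ for $\hat g$, and to integrate with $\hat g$. The function $m$ has zero mean and a Hermitian Hessian, and $d\Delta m=-2\Ric(\nabla m)$. Hence $M=\nabla\nabla m-\frac12(\Delta m)\hat g$ is divergence free. The Futaki invariant of $\mathbb{CP}^N$ vanishes \cite{Fu}, so $m$ is orthogonal to the scalar curvature of $\hat g$. Writing $\Ric=\nu\hat g+(\nabla\nabla v)^+$, where $v=2sY+O(s^2)$, we have
\[
\Delta m=-2\nu m-\nabla v\cdot\nabla m .
\]

With $D=(\nabla\nabla Y)^+$, we need six integrals on the background. In units of $\int mY^2$ they are
\begin{align*}
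&\textstyle\int Y\,\nabla Y\cdot\nabla m=\nu, &&\textstyle\int m|\nabla Y|^2=\nu(2\ell-1),\\
&\textstyle\int\nabla\nabla m(\nabla Y,\nabla Y)=\nu^2, &&\textstyle\int Y\,D\cdot\nabla\nabla m=0,\\
&\textstyle\int m|D|^2=2\nu^2\ell(\ell-1), &&\textstyle\int D^2\cdot\nabla\nabla m=\nu^3\ell .
\end{align*}
The first five follow in turn by integration by parts. One uses $\dv\,\nabla\nabla m=-\nu\,dm$, $\dv\,D=-\nu\ell\,dY$, and $D(\nabla m)=\frac12d(\nabla Y\cdot\nabla m)$, the last of which holds because $Y$ is $T$--invariant. The sixth follows from Stokes' theorem for the product of the exact forms $D$, $D$, $\nabla\nabla m$ with $\Omega^{N-3}$:
\[
\int\Big(D^2\cdot\nabla\nabla m-\tfrac12\Delta Y\,D\cdot\nabla\nabla m-\tfrac14|D|^2\Delta m+\tfrac18(\Delta Y)^2\Delta m\Big)=0 .
\]
For $N=2$ this integrand vanishes pointwise.

Introduce the notation
\[
[f]=-\frac1{2\nu}\int f\Delta m,\qquad \tau=\ell s^2\int mY^2 .
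\]
If $f=f_1sY+O(s^2)$, then
\[
\int mf=[f]-\frac{f_1\tau}{\ell},\qquad [e^f]=[f]+\frac{f_1^2\tau}{2\ell},\qquad \int m\Delta f=-2\nu[f].
\]
The value of $f_1$ is $0$ for $\Phi$, it is $\ell$ for $2x-2\alpha$ and $2\alpha-2z$, and it is $3\ell$ for $2x-4z+2\alpha$. The terms quadratic in gradients in (\ref{e1}) add up to $-\frac12\ell(3N+1)s^2dY^2$. Put
\[
B=\int me^{2x-2\alpha}\tr(1+\Psi)^2,
\]
\[
P=\int me^{2x-4z+2\alpha}=2[x]-4[z]+2[\alpha]+(9N+\tfrac32)\tau .
\]
Pair (\ref{e1}) with $M$ and with $m\hat g$, and pair (\ref{e3}) and (\ref{e4}) with $m$. In the first pairing the Ricci tensor and the pure Hessians integrate to zero. The four conditions are
\begin{align*}
(N-1)(8[\alpha]-4[x])&=(2N-1)(4N+1)\tau,\\
B&=2[\Phi]+4N[\alpha]-\tfrac12(3N+1)(4N+1)\tau,\\
B&=2NP-4[x],\\
N[x]+(1-N)[z]&=-N(4N+1)\tau .
\end{align*}
Eliminating $B$ and $[\alpha]$ from the first three gives
\[
(2-N)[x]+(4N+2)[z]=\tfrac14(40N^2+15N+2)\tau .
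\]
The system has a unique solution, in which
\be\label{xx}
[x]=-\frac{24N^3+73N^2+21N+2}{4(3N-1)(N+2)}\,\tau .
\ee
The required value of $B$ is attained by choosing $[\psi]$, because by its definition
\[
B=4N([x]-[\alpha])-4\nu[\psi]+(2N^2-5N-4)\tau .
\]
Thus the curve $u(s)$ exists, and the four conditions imply
\[
\nu[\psi]=[\Phi]+2[x]-2[\alpha]+(N-\tfrac12)\tau .
\]
Pairing (\ref{e2}) with $dm$ gives this same relation directly, as the Bianchi identity requires. This is an independent check of the coefficients above.

Finally, $\eta(\xi)=m+\frac12\nabla\psi\cdot\nabla m$. Up to a positive constant,
\begin{align*}
{\cal J}&=\int\big(m+\tfrac12\nabla\psi\cdot\nabla m\big)e^{\Phi+2x-4z+2\alpha}
=[\Phi]+P+\nu[\psi]+\tfrac32\tau\\
&=(N+2)\big(2[x]+(4N+1)\tau\big)=-\frac{3(3N+1)(3N+2)}{2(3N-1)}\,\tau,
\end{align*}
where (\ref{xx}) was used in the last step. This is Eq. (\ref{cross}).

\end{document}
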